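# Existence and thresholds for counterrotating relativistic thin disks as sources of stationary electrovacuum spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a stationary axially symmetric electrovacuum field is produced by a thin disk of two counterrotating streams of freely moving charged dust. We find a necessary and sufficient condition for both streams to be timelike and to have positive density. We then prove that every asymptotically flat solution with $M>|Q|$, whatever its higher multipole moments, has such a source. Every sufficiently high cut in the "displace, cut and reflect" method gives one, with stable particle orbits. The inequality $M>|Q|$ cannot be weakened. For an arbitrary asymptotically flat vacuum solution of positive mass we prove that, if one cut gives such a disk, then every higher cut does. Finally, for Kerr–Newman disks of any spin and charge, we find the exact ranges of the energy conditions, of heat flow and of positive pressure.

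## 1 Introduction

An exact solution of the Einstein–Maxwell equations acquires a physical meaning when some reasonable matter is known to produce it. For stationary axially symmetric fields, thin disks are the simplest candidates. Disks of counterrotating particles go back to Morgan and Morgan [1]. Bičák, Lynden-Bell and Katz [2] obtained such sources for static Weyl metrics by the "displace, cut and reflect" method, in which the half-space $z\ge b$ of a known solution is glued to its mirror image. Rotating disks for the Kerr metric were given by Bičák and Ledvinka [3] and, with radial pressure, by Pichon and Lynden-Bell [4].

Charged disks were built from the Kerr–Newman field by Ledvinka, Žofka and Bičák [5], who proposed two electrogeodesic streams as their matter model. Charged finite disks are reviewed by Klein [6]. García-Reyes and González [7, 8] developed the counterrotating model (CRM) for general stationary electrovacuum disks. They obtained a constraint on the two stream velocities and a quadratic equation for the angular velocities. They showed that the CRM is well defined *provided* that this equation describes circular orbits. For subextreme Kerr–Newman disks they proved that there is no heat flow, and they examined the energy conditions and the streams graphically.

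The most complete vacuum study is that of Ledvinka and Bičák [9], who gave a pointwise criterion for two geodesic streams and applied it to the Kerr and Tomimatsu–Sato metrics. To our knowledge, existence results for rotating disks of this kind have so far concerned particular families of metrics.

The purpose of this paper is to treat arbitrary solutions. In Sec. 2 we collect the junction conditions, and in Sec. 3 we decide exactly when the electrogeodesic CRM exists. In Sec. 4 we prove that it exists for all high cuts of every asymptotically flat field with $M>|Q|$. In Sec. 5 we prove, without any weak-field assumption, that the good cuts of a vacuum field are separated from the bad ones by a single threshold. In Sec. 6 we treat the whole Kerr–Newman family, and in Sec. 7 we discuss what remains open.

## 2 Electrovacuum rotating relativistic thin disks

We use Gaussian units with $G=c=1$ and write

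$$ds^2=-e^{2\psi}dt^2+\rho^2e^{-2\psi}(d\varphi-\omega\,dt)^2+e^{2\Lambda-2\psi}(d\rho^2+dz^2),\qquad A=A_t\,dt+A_\varphi\,d\varphi .\tag{1}$$

This form remains valid in ergoregions. The cut $z=b$ is *regular* if $\psi,\omega,\Lambda,A_t$ and $A_\varphi/\rho^2$ are smooth axially symmetric functions on the Euclidean half-space $z\ge b$. Commas denote derivatives, and $\nabla$ is the flat three-dimensional operator.

Let $h$ be the metric on the $(t,\varphi)$ planes, with orthonormal and null vectors

$$e_0=e^{-\psi}(\partial_t+\omega\partial_\varphi),\qquad e_1=\rho^{-1}e^{\psi}\partial_\varphi,\qquad \ell_\pm=e_0\pm e_1 .$$

For $i=\rho,z$ put $K_i=\frac12\partial_i h$, $F_i=\partial_iA$ and $w_i=\frac12\rho e^{-2\psi}\omega_{,i}$. Then

$$K_i(e_0,e_0)=-\psi_{,i},\qquad K_i(e_0,e_1)=-w_i,\qquad K_i(e_1,e_1)=\delta_i^\rho/\rho-\psi_{,i}.\tag{2}$$

The junction conditions [5, 9] give a disk without radial stress. We drop from its surface energy-momentum tensor and current the common positive factor $e^{\psi-\Lambda}/4\pi$. They are then

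$$S_{AB}=(\Lambda-\psi)_{,z}\,h_{AB}-K_{zAB},\qquad j_A=-2F_{zA},\tag{3}$$

so that

$$S^{00}=2\psi_{,z}-\Lambda_{,z},\quad S^{01}=-w_z,\quad S^{11}=\Lambda_{,z},\quad j^0=2F_z(e_0),\quad j^1=-2F_z(e_1).\tag{4}$$

The $\rho z$ Einstein equation is

$$\Lambda_{,z}=2\rho\,[\psi_{,\rho}\psi_{,z}-w_\rho w_z-F_\rho(e_0)F_z(e_0)+F_\rho(e_1)F_z(e_1)].\tag{5}$$

By (2) and (4), it is the same as the radial force balance

$$S^{AB}K_{\rho AB}+j^AF_{\rho A}=0.\tag{6}$$

We have $S(\ell_\pm,\ell_\pm)=2(\psi_{,z}\pm w_z)$. If these two numbers have opposite signs, the eigenvalues of $S$ are complex and there is heat flow. If both are positive, there is an orthonormal pair $V,W$ with $S=\epsilon\,V\otimes V+p\,W\otimes W$, where

$$\epsilon+p=2\sqrt{\psi_{,z}^2-w_z^2},\qquad \epsilon-p=2(\psi_{,z}-\Lambda_{,z}).\tag{7}$$

Here $\epsilon$ is the energy density and $p$ is the azimuthal pressure.

## 3 Counterrotating charged dust disks

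A ring $\rho>0$ of the disk is called *admissible* if

$$S=\mu_+U_+\otimes U_++\mu_-U_-\otimes U_-,\qquad j=\sigma_+U_++\sigma_-U_-,\tag{8}$$

where $\mu_\pm>0$ and $U_\pm$ are distinct future unit timelike vectors of the $(t,\varphi)$ plane obeying the electrogeodesic equation

$$\mu_\pm K_\rho(U_\pm,U_\pm)+\sigma_\pm F_\rho(U_\pm)=0.\tag{9}$$

A regular cut is *admissible* if all its rings are admissible and its central density $2\psi_{,z}(0,b)$ is positive. Being a sum of dusts, such a disk satisfies the null, weak, strong and dominant energy conditions.

Equation (8) makes $S^{AB}$ positive definite, with $\epsilon-p=\mu_++\mu_-$. Hence $0<p<\epsilon$ is necessary, and we now assume it. The inverse of $S^{AB}$ is then a Euclidean scalar product $\langle\cdot,\cdot\rangle$.

The first equation in (8) says exactly that the vectors $u_\pm=\sqrt{\mu_\pm}\,U_\pm$ are orthonormal for this product. The second gives $\sigma_\pm=\sqrt{\mu_\pm}\,\langle j,u_\pm\rangle$. So (9) becomes $T(u_\pm)=0$, where

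$$T(u)=K_\rho(u,u)+\langle j,u\rangle F_\rho(u).\tag{10}$$

This is the quadratic equation of [7] in invariant form.

By (6), $T$ is traceless with respect to $\langle\cdot,\cdot\rangle$. On the unit vectors $u=\sqrt\epsilon\cos\vartheta\,V+\sqrt p\sin\vartheta\,W$ it therefore has the form

$$T=T_0\sin2(\vartheta-\vartheta_0).$$

If $T_0\neq0$, its zeros are always real and form one orthonormal pair, up to signs.

The vector $u$ fails to be timelike when $|\tan\vartheta|\ge\sqrt{\epsilon/p}$. Modulo $\pi$, this is a closed arc of length less than $\pi/2$, whose endpoints are the directions $\ell_\pm$. The zeros of $T$ are simple and $\pi/2$ apart. So the arc contains no zero exactly when $T$ has the same strict sign at both endpoints. If $T_0=0$, we may take $\vartheta=\pm\pi/4$. We have proved the following.

**Theorem 1.** *A ring is admissible if and only if $0<p<\epsilon$ and either*

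$$T(\ell_+)\,T(\ell_-)>0\tag{11}$$

*or $T\equiv0$. In the first case the velocities, densities and charges of the streams are unique.*

Orthogonality gives $v_+v_-=-p/\epsilon$ for the velocities relative to $V$, which is the constraint of [7]. In vacuum, Theorem 1 reduces to the criterion of [9].

## 4 Disks from an arbitrary asymptotically flat solution

Let $R=\sqrt{\rho^2+z^2}$. We call a solution asymptotically flat if it is smooth for large $R$ and

$$\psi=-\frac MR+O(R^{-2}),\quad A_t=-\frac QR+O(R^{-2}),\quad \omega=\frac{2J}{R^3}+O(R^{-4}),\quad \frac{A_\varphi}{\rho^2}=\frac{\mathcal M}{R^3}+O(R^{-4}),\tag{12}$$

with $M>0$. The remainders may be differentiated twice in Cartesian coordinates, gaining a factor $R^{-1}$ each time. This is the usual behavior in the absence of NUT and magnetic monopole charges. No reflection symmetry is assumed. We put $m^2=M^2-Q^2$, which may have either sign.

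For an axially symmetric function $f$, the quotient $f_{,\rho}/\rho$ is a Cartesian second derivative. Hence on $z=b$, for large $b$ and uniformly in $\rho$,

$$\begin{aligned}
\psi_{,z}&=bR^{-3}[M+O(b^{-1})],& F_z(e_0)&=bR^{-3}[Q+O(b^{-1})],\\
\psi_{,\rho}&=\rho R^{-3}[M+O(b^{-1})],& F_\rho(e_0)&=\rho R^{-3}[Q+O(b^{-1})],\\
w_z,\ F_z(e_1)&=O(\rho bR^{-5}),& w_\rho,\ F_\rho(e_1)&=O(R^{-3}).
\end{aligned}$$

Equation (5) then gives

$$S^{11}=\Lambda_{,z}=2\rho^2bR^{-6}\,[m^2+O(b^{-1})].\tag{13}$$

If $|Q|>M$, this is negative for all large $b$, so no superposition of dusts can represent the disk.

Now let $M>|Q|$. Put $\delta=b^{-1/2}$ and $v_0=m\rho/\sqrt{MR^3}$, so that $v_0=O(\delta)$. In the rescaled basis $(e_0,v_0e_1)$, the estimates above become

$$S=\frac{2Mb}{R^3}\,[\mathrm{diag}(1,1)+O(\delta)],\qquad j=\frac{2Mb}{R^3}\,[(Q/M,0)+O(\delta)],$$

$$K_\rho=\frac{\rho}{R^3}\,[\mathrm{diag}(-M,m^2/M)+O(\delta)],\qquad F_\rho=\frac{\rho}{R^3}\,[(Q,0)+O(\delta)].$$

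Therefore

$$T=\frac{m^2\rho}{MR^3}\,[\mathrm{diag}(-1,1)+O(\delta)].$$

Its zeros are the directions $e_0+\hat v_\pm e_1$, and Sec. 3 gives

$$\hat v_\pm=\pm v_0[1+O(\delta)],\qquad \mu_\pm=\frac{Mb}{R^3}[1+O(\delta)],\qquad \frac{\sigma_\pm}{\mu_\pm}=\frac QM+O(\delta).\tag{14}$$

Both directions are timelike at every radius once $b$ is large. The bracketed arrays are smooth even functions of $\rho$, so the streams are also regular at the center.

We next consider stability. A particle of specific charge $\chi$ and specific angular momentum $l$ has the effective potential

$$\mathcal E=e^\psi\sqrt{1+e^{2\psi}\Pi^2}+\omega\rho\,\Pi-\chi A_t,\qquad \Pi=(l-\chi A_\varphi)/\rho .$$

On an orbit of either stream, $\mathcal E_{,\rho}=0$ and $\Pi=\pm v_0[1+O(\delta)]$. At fixed $l$ and $\chi$,

$$\Pi_{,\rho}=-\Pi/\rho+O(R^{-3}),\qquad \Pi_{,\rho\rho}=2\Pi/\rho^2+O(\rho^{-1}R^{-3}).$$

Hence

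$$\mathcal E_{,\rho\rho}=(M-\chi Q)\frac{R^2-3\rho^2}{R^5}+\frac{3\Pi^2}{\rho^2}+O(R^{-4})=\frac{m^2}{MR^3}\Big[4-\frac{3\rho^2}{R^2}+O(\delta)\Big]>0,$$

$$\mathcal E_{,z}\big|_{z=b^+}=\frac{m^2b}{MR^3}\,[1+O(\delta)]>0 .$$

The second inequality is the vertical stability criterion for razor-thin disks [10]. By reflection symmetry of the glued spacetime, the orbit is a strict local minimum of $\mathcal E$. We conclude:

**Theorem 2.** *Let a stationary axially symmetric electrovacuum solution satisfy (12). If $M>|Q|$, every sufficiently high cut is admissible. Its streams are unique and obey (14), and all their orbits are radially and vertically stable as test particle orbits. If $|Q|>M$, no sufficiently high cut is admissible.*

Section 6 shows that the first conclusion can fail when $M=|Q|$.

## 5 The threshold for vacuum disks

Theorem 2 concerns weak fields. We now consider a vacuum solution obeying (12) with one admissible cut $z=b$, however relativistic, and show that all higher cuts are admissible. In the static case this follows from the linear equations for $\psi_{,z}$ and $\psi_{,\rho}$. With rotation the equations are nonlinear and coupled.

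We use the strong maximum principle [13] in the following form. Let $\mathcal L$ be locally uniformly elliptic, with locally bounded coefficients and no zeroth-order term, and let $c\ge0$ be locally bounded. A nonconstant solution of $\mathcal Lu-cu\ge0$ on a connected open set attains no nonnegative maximum there, and no maximum at all if $c=0$. We work in $\mathcal H=\{z>b,\ \rho>0\}$.

### 5.1 Conditions on the disk

The vacuum equations are $\nabla^2\psi=2|w|^2$ and $\nabla\cdot(\rho^2e^{-4\psi}\nabla\omega)=0$. Introduce

$$H_\pm=\frac{e^{2\psi}}{\rho}\pm\omega,\qquad D=H_++H_-,\qquad \theta^\pm=\frac{dH_\pm}{D}=d\psi-\frac{d\rho}{2\rho}\pm w .$$

Up to sign, $H_\pm$ are the light-ring potentials used in [11]. The field equations read $\nabla^2\ln D=4|w|^2$ and $\nabla\cdot(D^{-2}\nabla\omega)=0$. Since $H_\pm=D/2\pm\omega$, they give

$$D\,\nabla^2H_\pm=2|\nabla H_\pm|^2.\tag{15}$$

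By (2) and (4), $S(\ell_\pm,\ell_\pm)=2\theta^\pm_z$ and $T(\ell_\pm)=-2\theta^\pm_\rho$. The latter numbers are positive near the axis. Also $T=K_\rho$ never vanishes identically, because its $h$-trace is $1/\rho$.

Where both $\theta^\pm_z$ are positive, write $\theta_z^\pm=Ye^{\pm\eta}$. Equations (5) and (7) give

$$q:=\frac{\epsilon-p}{\epsilon+p}=-\rho\,(\theta^+_\rho e^{-\eta}+\theta^-_\rho e^{\eta}).\tag{16}$$

By Theorem 1, a cut with positive central density is admissible exactly when, for all $\rho>0$,

$$\theta^\pm_z>0,\qquad \theta^\pm_\rho<0,\qquad q<1.\tag{17}$$

The first two conditions already imply $q>0$. We show that (17) propagates from $z=b$ to all of $\mathcal H$.

### 5.2 The first two conditions

On the disk, $H_\pm$ decrease to zero, so they are positive. They are also positive near the axis and near infinity, where $\rho H_\pm\to1$. By (15), $\nabla^2H_\pm-2\theta^\pm\cdot\nabla H_\pm=0$, so they have no interior minimum. Hence $H_\pm>0$ throughout $\mathcal H$.

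Put $f_\pm=\ln H_\pm$. Equation (15) becomes

$$\nabla^2f_\pm=t_\pm|\nabla f_\pm|^2,\qquad t_\pm=\tanh\frac{f_\pm-f_\mp}{2}=\pm\rho\,\omega e^{-2\psi}.$$

Differentiating, we get

$$\nabla^2u_\pm-B_\pm\cdot\nabla u_\pm+c_\pm(u_\mp-u_\pm)=\begin{cases}0,&u_\pm=f_{\pm,z},\\ u_\pm/\rho^2,&u_\pm=-f_{\pm,\rho},\end{cases}\tag{18}$$

where $B_\pm=2t_\pm\nabla f_\pm$ and $c_\pm=\frac12(1-t_\pm^2)|\nabla f_\pm|^2\ge0$. The vectors $B_\pm$ are bounded on bounded sets, because $t_\pm=O(\rho)$ and $\nabla f_\pm=O(\rho^{-1})$ near the axis.

First take $u_\pm=-f_{\pm,\rho}=\rho^{-1}-\partial_\rho\ln(\rho H_\pm)$. These functions are positive on the disk, near the axis and near infinity. If $\min(u_+,u_-)$ were negative somewhere, it would have a negative interior minimum. For the minimizing component, the left side of (18) would be nonnegative there and the right side negative. So $u_\pm\ge0$.

Next take $u_\pm=f_{\pm,z}$. These functions are bounded, positive on the disk, and tend to zero at infinity. Suppose one of them is below $-\gamma<0$ at some point. Choose $R_1$ with $|u_\pm|<\gamma$ for $R\ge R_1$, and choose $\beta>\sup_{R\le R_1}|B_\pm|$. The function

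$$\phi(\rho)=\int_\rho^{R_1}e^{\beta s}\,\frac{ds}{s}$$

is nonnegative for $R\le R_1$, diverges on the axis, and satisfies $\nabla^2\phi-B_\pm\cdot\nabla\phi<0$. For small $\tau>0$, the function $\min_\pm(u_\pm+\tau\phi)$ therefore has an interior minimum in $\mathcal H\cap\{R<R_1\}$. At that point the left side of (18), applied to $u_\pm+\tau\phi$, is nonnegative for the minimizing component. But it equals $\tau(\nabla^2\phi-B_\pm\cdot\nabla\phi)<0$. So again $u_\pm\ge0$.

In both cases we may now discard the nonnegative term $c_\pm u_\mp$ in (18) and apply the strong maximum principle to $-u_\pm$. This gives $u_\pm>0$, so the first two conditions in (17) hold in $\mathcal H$.

### 5.3 The pressure

From (15) and the identities $d\ln D=\theta^++\theta^-$ and $\theta^+-\theta^-=2w$, we find

$$\nabla\cdot\theta^\pm=\pm2w\cdot\theta^\pm,\qquad d\theta^\pm=\pm2w\wedge\theta^\pm,\qquad dw=\theta^+\wedge\theta^-.$$

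Define a function $k$ and a one-form $\Gamma$ by

$$e^{\mp\eta}\theta^\pm=-\frac{q\pm k}{2\rho}\,d\rho+Y\,dz,\qquad \Gamma=2w-d\eta .$$

The forms $e^{\mp\eta}\theta^\pm$ obey the same divergence and curl equations as $\theta^\pm$, with $2w$ replaced by $\Gamma$. Taking sums and differences, and using $d\Gamma=2\,dw$, we obtain

$$q_{,\rho}=k\Gamma_\rho+2\rho Y_{,z},\qquad q_{,z}=k\Gamma_z-2\rho Y_{,\rho},\tag{19}$$

$$k_{,\rho}=q\Gamma_\rho-2\rho Y\Gamma_z,\qquad k_{,z}=q\Gamma_z+2\rho Y\Gamma_\rho,\tag{20}$$

$$\Gamma_{z,\rho}-\Gamma_{\rho,z}=-2kY/\rho .\tag{21}$$

In particular,

$$\Gamma_zq_{,\rho}-\Gamma_\rho q_{,z}=2\rho\,\Gamma\cdot\nabla Y,\qquad \Gamma\cdot\nabla k=q|\Gamma|^2,\qquad \Gamma_zk_{,\rho}-\Gamma_\rho k_{,z}=-2\rho Y|\Gamma|^2 .$$

The integrability conditions of (19) and (20) are then, respectively,

$$\nabla^2Y=-\Big(\frac{k^2}{\rho^2}+|\Gamma|^2\Big)Y,\qquad \nabla\cdot\Gamma=\frac{qk}{\rho^2}-\frac{2\,\Gamma\cdot\nabla Y}{Y}.\tag{22}$$

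Eliminating $Y$ from (19) gives

$$q_{,\rho\rho}-\frac{q_{,\rho}}\rho+q_{,zz}=k\Big(\nabla\cdot\Gamma-\frac{2\Gamma_\rho}{\rho}\Big)+q|\Gamma|^2 .$$

Substituting (22), we arrive at the key identity

$$q_{,\rho\rho}-\frac{q_{,\rho}}{\rho}+q_{,zz}+\frac{k}{\rho Y}(\Gamma_zq_{,\rho}-\Gamma_\rho q_{,z})-\Big(\frac{k^2}{\rho^2}+|\Gamma|^2\Big)(q-1)=\Big(\Gamma_\rho-\frac k\rho\Big)^2+\Gamma_z^2 .\tag{23}$$

The right side is a sum of squares, so the maximum principle applies to $q-1$. It remains to control $q$ on the axis and at infinity. In both limits $-2\rho\,\theta^\pm_\rho\to1$, so (16) gives $q=[1+o(1)]\cosh\eta$. It is enough to show that $\tanh\eta=w_z/\psi_{,z}\to0$.

*The axis.* The function $Y$ is continuous and nonnegative on $z\ge b$, and by (22) it is superharmonic off the axis. A line is removable for locally bounded superharmonic functions in three dimensions [14]. Thus $Y$ is superharmonic in $z>b$, and hence positive there. So $\psi_{,z}>0$ on the axis for $z>b$, and also at $z=b$ by hypothesis. Since $w_z=O(\rho)$, we get $\eta\to0$.

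*Infinity.* For $z\ge R/3$, Eq. (12) gives $w_z/\psi_{,z}=O(R^{-1})$. On the disk, $q<1$ forces $\cosh\eta\to1$, so $|w_z|=o(1)\,\psi_{,z}$ there. In the remaining region $b\le z\le R/3$, Eq. (12) gives, for large $R$,

$$\psi_{,zz}\ge\frac{M}{2R^3},\qquad \partial_zw_z=O(R^{-4})=o(1)\,\psi_{,zz}.$$

Integrating upward from the disk yields $|w_z|=o(1)\,\psi_{,z}$ uniformly.

Thus $q-1$ is negative on the disk and tends to zero on the axis and at infinity. If it were nonnegative somewhere in $\mathcal H$, it would attain a nonnegative interior maximum, contrary to (23). Hence (17) holds in $\mathcal H$, and we have proved:

**Theorem 3.** *For a stationary axially symmetric vacuum solution satisfying (12), every cut above an admissible cut is admissible. By Theorem 2, the admissible cuts therefore form a nonempty interval that is unbounded above.*

The proof also shows that the spacetime of an admissible vacuum disk has no light rings, since $\theta^\pm_\rho<0$. It has no ergoregion either, since $g_{tt}=-\rho^2e^{-2\psi}H_+H_-<0$. This agrees with the known link between ergoregions and light rings [12].

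## 6 Disks from the Kerr–Newman solution

Let $M>0$, and let $a$ and $Q$ be arbitrary. With $r$ the Boyer–Lindquist radius and $y$ the cosine of the polar angle, put

$$x=r-M,\quad s=\sqrt{1-y^2},\quad \kappa^2=m^2-a^2,\quad \Delta=x^2-\kappa^2,\quad \Sigma=r^2+a^2y^2,\quad \Xi=x^2-\kappa^2y^2 .$$

Here $\kappa^2$ may have either sign. Then $\rho=s\sqrt\Delta$, $z=xy$ and $g_{\rho\rho}=\Sigma/\Xi$.

We consider all cuts with $b>0$ and $b^2>\kappa^2$, which avoid the horizon and the branch points of the Weyl coordinates. They are regular if $|Q|\le M$, and the formulas below hold for every $Q$. On the disk, $x\ge b$ and $y=b/x$.

We now take $e_0,e_1$ to be the Carter frame, dual to

$$\sqrt{\Delta/\Sigma}\,(dt-as^2d\varphi),\qquad \frac{s}{\sqrt\Sigma}\,[(r^2+a^2)d\varphi-a\,dt].$$

The potential is $A=-Qr(dt-as^2d\varphi)/\Sigma$. Define

$$L=m^2r-a^2M,\qquad P=Mxr+L,\qquad N=a^2x^2+\kappa^2r^2,\qquad X=2xs^2N/\Xi .$$

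Direct expansion gives

$$L=a^2x+\kappa^2r,\qquad N=rL-a^2Mx,\qquad xN=\kappa^2P+\Delta L,\qquad P-2L=M\Delta+Q^2x.\tag{24}$$

The coordinate derivatives are

$$x_{,\rho}=\rho x/\Xi,\qquad y_{,\rho}=-\rho y/\Xi,\qquad x_{,z}=y\Delta/\Xi,\qquad y_{,z}=xs^2/\Xi .$$

They give

$$K_{z00}=K_{z11}=-\frac{yP}{\Xi\Sigma},\qquad K_{z01}=\frac{aMy\rho}{\Xi\Sigma},\qquad \tfrac12\partial_z\ln g_{\rho\rho}=\frac{y(X-P)}{\Xi\Sigma}.$$

So (3) becomes

$$S^{AB}=\frac{y}{\Xi\Sigma}\begin{pmatrix}2P-X&aM\rho\\ aM\rho&X\end{pmatrix}.\tag{25}$$

Using (24), $\Xi=\Delta+\kappa^2s^2$ and $\Delta-\kappa^2s^2=b^2-\kappa^2+\rho^2$, we find

$$\Xi\,(P-X)=(b^2-\kappa^2)P+\rho^2(M\Delta+Q^2x),\tag{26}$$

$$X(2P-X)-a^2M^2\rho^2=\frac{\rho^2Z}{\Xi^2},\qquad Z=4xN(Mxr+y^2L)-a^2M^2\Xi^2.\tag{27}$$

### 6.1 Energy conditions and pressure

The null energy condition requires $P\ge|a|M\rho$. Conversely, if this holds, then $P>X$ or $P=X=0$ by (26). The matrix in (25) equals

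$$(P-X)(e_0\otimes e_0-e_1\otimes e_1)+\tfrac12\sum_\pm(P\pm aM\rho)\,\ell_\pm\otimes\ell_\pm .$$

Each term then satisfies all four energy conditions. So the four conditions are equivalent for these disks.

By (26) and (27), a ring has $0<p<\epsilon$ exactly when $N>0$ and $Z>0$.

**The black hole range, $\kappa^2\ge0$.** Here $L\ge0$, $r>M\ge|a|$ and $\rho\le x$, so $P>|a|M\rho$. Also $N\ge a^2x^2$ and $\Xi\le x^2$. For $a\ne0$ this gives $Z\ge a^2Mx^4(4r-M)>0$. For $a=0$ and $\kappa\ne0$, both $N$ and $Z$ are clearly positive. For $a=\kappa=0$ we have $X=0$, and the disk is a single dust at rest.

**The overextreme range, $\kappa^2=-n^2<0$.** The polynomial $P=Mx^2+(M^2+m^2)x-Mn^2$ has one positive root $x_0$. Since $\rho^2=\Delta(1-b^2/x^2)$, the inequality $P\ge|a|M\rho$ holds for all $x\ge b$ exactly when $b\ge b_E$, where

$$b_E^2=\max_{x\ge x_0}\,x^2\Big(1-\frac{P^2}{a^2M^2\Delta}\Big)\quad(a\ne0),\qquad b_E=x_0\quad(a=0).\tag{28}$$

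If $a\neq0$ and $b<b_E$, then $P^2<a^2M^2\rho^2$ on an annulus, which therefore carries heat flow.

We turn to the pressure in this range. If $|Q|\ge M$, then $N=m^2r^2-a^2M(2r-M)<0$, so no ring has $0<p<\epsilon$.

Let $|Q|<M$, which forces $a\ne0$. The function $N/x^2=a^2-n^2(1+M/x)^2$ is increasing and has one positive root $x_1$. For $x>x_1$, Eq. (24) gives $L>0$ and $P>0$. On that interval

$$\frac{xNP}{\Delta^2}=\frac N{x^2}\cdot\frac Px\cdot\Big(\frac{x^2}{\Delta}\Big)^2$$

is a product of positive increasing functions, and it grows from $0$ to $\infty$. Hence the quintic

$$Z|_{y=1}=4xNP-a^2M^2\Delta^2\tag{29}$$

has exactly one root $b_P>x_1$, which is its largest real root. If $b<b_P$, then $N$ or $Z$ is negative near the center of the disk.

If $b\ge b_P$ and $x>b$, then $Z|_{y=1}>0$. At fixed $x$, $Z$ is concave in $y^2$. So it suffices to show that $Z|_{y=0}=Mx^2(4Nr-a^2Mx^2)$ is positive too.

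Suppose instead that $4Nr\le a^2Mx^2$. Then $N\le a^2x^2/4$, so $n^2r^2\ge\frac34a^2x^2$. Also $rL=N+a^2Mx\le\frac54a^2Mx$. Together these give $xL\le\frac53Mn^2r$, and therefore

$$4xNP\le a^2M\Big(Mx^4+\frac{x^3L}{r}\Big)\le a^2M^2\big(x^4+\tfrac53n^2x^2\big)<a^2M^2\Delta^2 .$$

This contradicts $Z|_{y=1}>0$. So $Z>0$ on every ring.

### 6.2 The electrogeodesic streams

With $E=r^2-a^2y^2$, differentiation gives

$$j^A=\frac{2Qy}{\Xi\Sigma^{3/2}}\big(E\sqrt\Delta,\ 2arxs\big),\qquad F_{\rho A}=\frac{Q}{\Xi\Sigma^{3/2}}\big(Exs,\ 2ary^2\sqrt\Delta\big),$$

$$K_{\rho00}=-\frac\rho\Xi\Big(\frac{\kappa^2}\Delta+\frac{Mr}\Sigma\Big),\qquad K_{\rho11}=\frac\rho\Xi\Big(\frac1{s^2}-\frac{Mr}\Sigma\Big),\qquad K_{\rho01}=\frac{a(\Xi+Mxs^2)}{\Xi\Sigma}.$$

Inserting these and (25) in (10), we obtain

$$\rho\,\Sigma\,\Xi\;T(\ell_\pm)=\mathcal G_\pm+\frac{2Q^2\,\Xi\,\mathcal A_\pm\mathcal B_\pm}{Z\Sigma},\tag{30}$$

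where

$$\begin{aligned}
\mathcal G_\pm&=\Sigma(\Delta-\kappa^2s^2)-2Mr\rho^2\pm2a\rho(\Xi+Mxs^2),\\
\mathcal A_\pm&=2xs(NE-a^2Mr\,\Xi)\pm a\sqrt\Delta\,[4rx(Mxr+y^2L)-ME\,\Xi],\\
\mathcal B_\pm&=Exs\pm2ary^2\sqrt\Delta .
\end{aligned}$$

This makes criterion (11) explicit. It also gives an explicit height for the admissibility statement of Theorem 2.

Let $|Q|<M$ and $b\ge10b_0$, where $b_0=M+M|a|(M+|a|)/m^2$. On the disk,

$$M+|a|\le x/10,\qquad a^2M\le m^2x/10,\qquad |\kappa^2|\le x^2/100 .$$

It follows that

$$r\le1.1x,\quad \Delta,\,\Xi\le1.01x^2,\quad 0<E\le r^2\le\Sigma,\quad 0.8m^2r^2\le N\le m^2r^2,\quad 0\le L\le0.1Mxr .$$

Term by term, these give

$$Z\ge3m^2Mx^2r^3,\qquad \mathcal G_\pm\ge0.5\,\Sigma x^2,\qquad |\mathcal A_\pm|\le4.5(m^2+|a|M)r^2x^3,\qquad |\mathcal B_\pm|\le1.21\,\Sigma x .$$

Since $Q^2(m^2+|a|M)/(m^2M)\le b_0$, the last term of (30) is at most $3.7b_0x^3\le0.37x^4$ in absolute value. Hence $T(\ell_\pm)>0$, and the cut is admissible.

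**Theorem 4.** *Consider Kerr–Newman disks with $M>0$, $b>0$ and $b^2>\kappa^2$.*

1. *The null, weak, strong and dominant energy conditions are equivalent.*
2. *If $a^2+Q^2\le M^2$, they hold for every cut. Moreover $0<p<\epsilon$ on every ring, except for the extreme Reissner–Nordström field, where $p=0$.*
3. *If $a^2+Q^2>M^2$, they hold exactly for $b\ge b_E$, given by (28). Heat flow occurs exactly when $a\ne0$ and $b<b_E$. All rings have $0<p<\epsilon$ exactly when $|Q|<M$ and $b\ge b_P$, the largest root of (29).*
4. *An admissible cut exists if and only if $|Q|<M$. In that case every cut with*
$$b\ge10\Big[M+\frac{M|a|(M+|a|)}{M^2-Q^2}\Big]$$
*is admissible.*

Part 2 proves, for all black hole parameters, the energy conditions that were examined graphically in [5, 7]. Part 3 shows that the absence of heat flow found in [7] does not extend to all overextreme disks. For $Q=0$ this section overlaps with the analysis of [9], and we claim novelty only for the charged case.

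## 7 Discussion

The electrogeodesic CRM of [7] was conditional on the existence of suitable circular orbits. Theorem 1 replaces that hypothesis by an exact test, and Theorem 2 shows that the test is met far beyond the known examples. Every asymptotically flat stationary axially symmetric electrovacuum field with $M>|Q|$ is, above a plane, the exact field of a disk of freely moving charged particles on stable orbits. Part 4 of Theorem 4 shows that the strict inequality is needed.

In vacuum, Theorem 3 gives every such solution a single critical cut. Verifying one cut therefore settles all higher ones, for the Tomimatsu–Sato metrics as for any other.

Three questions remain open. We have not proved Theorem 3 in the presence of an electromagnetic field. For charged Kerr–Newman disks we have the exact local test (30) and an explicit sufficient height, but no closed formula for the lowest admissible cut. Finally, our stability result concerns individual orbits and says nothing about collective modes of the streams.

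## References

1. T. Morgan and L. Morgan, Phys. Rev. **183**, 1097 (1969).
2. J. Bičák, D. Lynden-Bell and J. Katz, Phys. Rev. D **47**, 4334 (1993).
3. J. Bičák and T. Ledvinka, Phys. Rev. Lett. **71**, 1669 (1993).
4. C. Pichon and D. Lynden-Bell, Mon. Not. R. Astron. Soc. **280**, 1007 (1996).
5. T. Ledvinka, M. Žofka and J. Bičák, *Relativistic disks as sources of Kerr-Newman fields*, arXiv:gr-qc/9801053.
6. C. Klein, *On explicit solutions to the stationary axisymmetric Einstein-Maxwell equations describing dust disks*, arXiv:gr-qc/0512134.
7. G. García-Reyes and G. A. González, *Rotating and counterrotating relativistic thin disks as sources of stationary electrovacuum spacetimes*, arXiv:0810.2691.
8. G. García-Reyes and G. A. González, *Rotating relativistic thin disks as sources of charged and magnetized Kerr-NUT spacetimes*, arXiv:0807.2574.
9. T. Ledvinka and J. Bičák, *Disk sources of the Kerr and Tomimatsu-Sato spacetimes: construction and physical properties*, arXiv:1903.01726.
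10. R. S. S. Vieira, J. Ramos-Caro and A. Saa, *Vertical stability of circular orbits in relativistic razor-thin disks*, arXiv:1610.02369.
11. P. V. P. Cunha and C. A. R. Herdeiro, *Stationary black holes and light rings*, arXiv:2003.06445.
12. R. Ghosh and S. Sarkar, *Light rings of stationary spacetimes*, arXiv:2107.07370.
13. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001), Ch. 3.
14. D. H. Armitage and S. J. Gardiner, *Classical Potential Theory* (Springer, 2001), Ch. 5.
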